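\documentclass{article}

\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rk}{\mathrm{rk}\,}

\begin{document}

\title{Odd $K$-theory and Numerically Trivial Automorphisms
of Hyperk\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Jiang and Liu proved that the automorphism group of a compact
hyperk\"ahler fourfold acts faithfully on rational cohomology, and asked
about higher dimensions. We prove faithfulness in every dimension $2n$
for manifolds whose topological $K$-group $K^1$ vanishes, in particular
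for those without odd integral cohomology. On such a manifold a
nontrivial symplectic automorphism of finite order moves at least a
fraction $1/(2n+1)$ of the total cohomology.

For an arbitrary hyperk\"ahler manifold we show that a numerically
trivial automorphism of prime order $p$ forces the Euler characteristic
to be at most $\max(n-3,0)$ times the sum of the odd Betti numbers
modulo $p$. The question is not settled in full, but we show that a
positive answer would follow from the positivity of Euler
characteristics of hyperk\"ahler manifolds.
\end{abstract}

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold of complex dimension $2n$, i.e. a
simply connected compact K\"ahler manifold for which $H^0(X,\Omega^2)$ is
spanned by an everywhere nondegenerate form $\sigma$. Consider the group
$$
\Aut_{\Q}(X) = \ker\Big( \Aut(X) \to GL\big(H^*(X,\Q)\big) \Big)
$$
of \emph{numerically trivial} automorphisms. It is trivial for a K3
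surface, and one would like to know whether it is always trivial.

The known deformation types have been treated one at a time: Hilbert
schemes of K3 surfaces by Beauville \cite{Be2} (see \cite{HT} for their
deformations), generalized Kummer manifolds by Oguiso \cite{Og}, and
O'Grady's examples by Mongardi and Wandel \cite{MW}. The Kummer manifolds
show that it is not enough to look at $H^2$. Jiang and Liu \cite{JL}
proved $\Aut_{\Q}(X)=1$ for all fourfolds, with no assumption on the
deformation type, and raised the question for $n>2$. In this paper we
answer it for all $n$ under a condition on the homotopy type of $X$.
Throughout, $K^*$ is complex topological $K$-theory and $\chi$ is the
topological Euler characteristic.

\begin{theorem} \label{main}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$ with $K^1(X)=0$
(this holds, for instance, if $H^{odd}(X,\Z)=0$). Then

(a) $\Aut(X)$ acts faithfully on $H^{2n}(X,\Q)$;

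(b) if $g \neq 1$ has finite order and $g^*\sigma = \sigma$, then
$$
\rk \big( g^* - 1 \mid H^*(X,\Q) \big) \; \geq \;
\frac{\dim H^*(X,\Q)}{2n+1}.
$$
\end{theorem}

Equality holds in (b) for a symplectic involution of a K3 surface.

The argument compares the cohomology of $X$ with that of the fixed locus
$X^g$, where $g$ is symplectic of prime order. It has three parts:

\medskip

(1) A fixed point formula shows that the sum
$\sum_F \chi(F)\,\mathrm{codim}\,F$ over the components of $X^g$ is
determined by the action of $g$ on $H^*(X,\Q)$. The sum vanishes when
this action is trivial.

(2) The equivariant $K$-theory of $X$ is a module over the representation
ring of $\langle g\rangle$. Its fiber at the identity is the invariant
cohomology of $X$, and its fiber at $g$ is the cohomology of $X^g$. These
two points of the spectrum have the same reduction modulo $p$, which
bounds the odd cohomology of $X^g$.

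(3) The bound in (2) controls the negative terms of the sum in (1).

\medskip
\noindent
The outcome is an inequality which needs no hypothesis on $K^1$. To state
it, write $b_k$ for the Betti numbers, $b_{odd}$ for the sum of the odd
ones, and $A[p]$ for the kernel of $p$ on an abelian group $A$. Put
$$
\kappa_p(X) = b_{odd}(X) + \dim_{\F_p} K^0(X)[p] + \dim_{\F_p} K^1(X)[p].
$$
This number is at most $\dim H^{odd}(X,\F_p)$, see Lemma \ref{kappa}. If
$g$ has prime order $p$, let $\rho_k$ be the multiplicity of the
eigenvalue $\zeta = e^{2\pi i/p}$ of $g^*$ on $H^k(X,\C)$, and let
$\rho_{ev}$ be the sum of the $\rho_k$ over even $k$.

\begin{theorem} \label{ineq}
Let $X$ be a connected compact K\"ahler manifold of dimension $2n$ with a
holomorphic symplectic form, and let $g$ be an automorphism of prime order
$p$ preserving this form. Set $n' = \max(n-3,0)$. Then
$$
\chi(X) \; \leq \; \sum_k (-1)^k \big( p + n - 3(k-2n)^2 \big) \rho_k
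\; + \; n' \big( \rho_{ev} + \kappa_p(X) \big).
$$
In particular, if $g$ is numerically trivial then
$\chi(X) \leq n' \kappa_p(X)$.
\end{theorem}

Both (1) and (2) have predecessors. For $g=1$ the formula behind (1)
reduces to Salamon's relation between the Betti numbers \cite{Sa}, a
form of the Libgober--Wood identity \cite{LW}. The use of the holomorphic
Lefschetz formula for symplectic automorphisms is familiar from the work
of Mukai on K3 surfaces \cite{Mu} and of Camere on fourfolds \cite{Ca}.
Fu and Menet \cite{FM} extended Salamon's relation to orbifolds with
isolated singularities. The averaged form in which we use the formula
says that the orbifold cohomology of $X/\langle g\rangle$ satisfies
Salamon's relation; for projective $X$ this can also be extracted from
Batyrev's stringy Libgober--Wood identity \cite{Ba}.

The description of the fibers in (2) is due to Segal and Atiyah--Segal,
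see \cite{Se}, \cite{ASe}, \cite{HH}. The resulting bound is a
$K$-theoretic relative of the Smith inequalities which treat even and odd
degrees separately, cf. \cite{Si}. Classical Smith theory was applied to
hyperk\"ahler manifolds by Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti
\cite{BNS}. What we add is the combination of the two tools. As far as we
know, it gives the first proof of faithfulness which works in all
dimensions without fixing a deformation type.

We do not obtain a complete answer to the question of \cite{JL}. Theorem
\ref{ineq} does not exclude numerically trivial automorphisms when
$\chi(X) \leq 0$, or when $\kappa_p(X)$ is large compared to $\chi(X)$.
Corollary \ref{positive} shows that a counterexample would produce a
hyperk\"ahler manifold with $\chi \leq 0$. No such manifold is known.

Section 2 collects the facts we need on fixed loci and on $K$-theory.
Section 3 contains the proof of Theorem \ref{ineq}. In Section 4 we deduce
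Theorem \ref{main} and two corollaries, and work out some examples.
Section 5 discusses the remaining cases and states a conjecture.

\section{Generalities on Fixed Loci and $K$-theory}

By a \emph{symplectic manifold} we mean a connected compact K\"ahler
manifold with an everywhere nondegenerate holomorphic 2-form $\sigma$. An
automorphism is \emph{symplectic} if it preserves $\sigma$.

Let $g$ be a symplectic automorphism of finite order of such a manifold
$X$, with $\dim X = 2n$, and let $F$ be a connected component of $X^g$.
Then $F$ is a complex submanifold, and $T_X|_F$ is the direct sum of the
eigenbundles $T_\lambda$ of $g$, with $T_1 = T_F$. The form $\sigma$
identifies $T_{\lambda^{-1}}$ with $T_\lambda^*$. In particular $T_1$ and
$T_{-1}$ are symplectic bundles, and $F$ is a symplectic manifold
(possibly a point). We write
$$
\dim F = 2m_F, \qquad \mathrm{codim}\, F = 2c_F, \qquad m_F + c_F = n,
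$$
and drop the subscript when $F$ is fixed. By the splitting principle we
may compute in rational cohomology as if

\begin{itemize}
\item $T_F$ had Chern roots $\pm x_1, \ldots, \pm x_m$;

\item the normal bundle $N_F$ were $\bigoplus_{j=1}^c (L_j \oplus L_j^*)$,
where $g$ acts on the line bundle $L_j$ by $\lambda_j \neq 1$.
\end{itemize}

\noindent
The numbers $\lambda_j = \lambda_j(F)$ are well defined up to order and
inversion.

\begin{lemma} \label{negative}
If $g \neq 1$ then $c_F \geq 1$ for every $F$. If $\chi(F) < 0$ then
$c_F \leq n-2$.
\end{lemma}
\noindent
\textit{Proof.} The first claim holds since $X$ is connected. A symplectic
manifold of dimension at most 2 is a point, a K3 surface or a torus, and
its Euler characteristic is 1, 24 or 0. $\square$

\medskip
We will use the holomorphic Lefschetz formula (\cite{AS}, Theorem 4.6).
For a holomorphic vector bundle $E$, equivariant under $\langle g\rangle$,
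it reads
\begin{equation} \label{lefschetz}
\sum_b (-1)^b \tr\big(g \mid H^b(X,E)\big) = \sum_F \int_F
\frac{ch_g(E|_F)\; td(F)}{\sum_a (-1)^a ch_g(\Lambda^a N_F^*)}.
\end{equation}
Here $ch_g$ is additive, and equals $\lambda e^{c_1(L)}$ on a line bundle
$L$ on which $g$ acts by $\lambda$.

Next we recall some equivariant $K$-theory. Let $G = \langle g \rangle$ be
a group of prime order $p$ acting smoothly on a closed manifold $X$. Its
representation ring is $R = \Z[t]/(t^p-1)$, where $t$ is the character
$g \mapsto \zeta$. For a $p$-th root of unity $\xi$ denote by $\C_\xi$ the
$R$-algebra $\C$ in which $t$ maps to $\xi$.

\begin{prop} \label{segal}
The $R$-modules $K^i_G(X)$ are finitely generated, and
$$
K^1_G(X) \otimes_R \C_1 \simeq H^{odd}(X,\C)^G, \qquad
K^1_G(X) \otimes_R \C_\zeta \simeq H^{odd}(X^g,\C).
$$
\end{prop}
\noindent
\textit{Proof.} For finite generation see Section 5 of \cite{Se}. The
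isomorphisms are the summands for $h=1$ and $h=g$ of the decomposition
$K^*_G(X) \otimes \C \simeq \bigoplus_{h \in G} (K^*(X^h) \otimes \C)^G$
of \cite{ASe}, followed by the Chern character. Note that $G$ acts
trivially on $X^g$. $\square$

\medskip
For a finitely generated abelian group $A$ we set
$\tau(A) = \dim_{\F_p} A[p]$. Then $\dim A/pA = \rk A + \tau(A)$. For an
exact sequence $0 \to A' \to A \to A''$ one has
$\tau(A') \leq \tau(A) \leq \tau(A') + \tau(A'')$.

\begin{lemma} \label{kappa}
Let $X$ be a compact complex manifold. Then

(a) $\kappa_p(X) \leq \dim H^{odd}(X,\F_p)$;

(b) $\kappa_p(X) = b_{odd}(X) + 2\,\tau(K^1(X))$. In particular, if
$K^1(X) = 0$ then $\kappa_p(X) = 0$ for all $p$;

(c) if $H^{odd}(X,\Z) = 0$ then $K^1(X) = 0$.
\end{lemma}
\noindent
\textit{Proof.} The exact sequence
$$
0 \to K^1(X)/p \to K^1(X;\Z/p) \to K^0(X)[p] \to 0
$$
shows that $K^1(X;\Z/p)$ has order $p^{\kappa_p(X)}$. Thus (a) and (c)
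follow from the Atiyah--Hirzebruch spectral sequences with coefficients in
$\Z/p$ and in $\Z$. By the universal coefficient theorem the torsion
subgroups of $K^0(X)$ and of the homology group $K_1(X)$ are isomorphic.
Since $X$ is $K$-oriented and of even real dimension,
$K_1(X) \simeq K^1(X)$. This gives (b). $\square$

\section{Fixed Loci of a Symplectic Automorphism}

The goal of this section is Theorem \ref{ineq}. It will follow from the
two propositions below, which are independent of each other.

\begin{prop} \label{salamon}
Let $g$ be a symplectic automorphism of finite order of a symplectic
manifold $X$ of dimension $2n$. Then
\begin{equation} \label{eqsal}
\sum_k (-1)^k \big( 3(k-2n)^2 - n \big)\, \tr\big(g^* \mid H^k(X,\C)\big)
= \sum_F \chi(F) \sum_{j=1}^{c_F}
\Big( \frac{12}{|1-\lambda_j(F)|^2} - 1 \Big).
\end{equation}
If the order of $g$ is a prime $p$, then
\begin{equation} \label{eqavg}
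\sum_F c_F\, \chi(F) = \sum_k (-1)^k \big( n - 3(k-2n)^2 \big) \rho_k.
\end{equation}
\end{prop}

\begin{prop} \label{smith}
Let $g$ be a diffeomorphism of prime order $p$ of a closed manifold $X$.
Then
$$
b_{odd}(X^g) \leq \kappa_p(X) + \rho_{ev}.
$$
\end{prop}

\noindent
Proposition \ref{salamon} comes from the first two Taylor coefficients of
the equivariant $\chi_y$-genus (Steps 1--3). For Proposition \ref{smith}
we bound the number of local generators of $K^1_G(X)$ by means of a
mapping torus (Steps 4 and 5). The two are combined in Step 6.

\bigskip
\noindent
\textit{Step 1: Expansion of the Lefschetz Formula.}

\medskip
\noindent
Put $\theta^{a,b} = \tr(g^* \mid H^b(X,\Omega^a))$ and
$$
T(u) = \sum_{a,b} (-1)^{a+b}\, \theta^{a,b}\, u^{a-n}, \qquad
s = u + u^{-1} - 2.
$$
We apply (\ref{lefschetz}) to $u^{-n}\sum_a (-u)^a \Omega^a$. Fix a
component $F$ and let $z_j = \lambda_j e^{c_1(L_j)}$. The values of $ch_g$
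on the formal line summands of $\Omega^1_X|_F$ form $n$ pairs
$z, z^{-1}$, where $z$ runs through $e^{x_1}, \ldots, e^{x_m}, z_1,
\ldots, z_c$. Each pair contributes to the numerator of
(\ref{lefschetz}) the factor
$$
u^{-1}(1-uz)(1-uz^{-1}) = s + (2 - z - z^{-1}).
$$
The denominator is $\prod_j (2 - z_j - z_j^{-1})$, and
$td(F) = \prod_i A(x_i)$ with
$$
A(x) = \frac{x}{1-e^{-x}} \cdot \frac{-x}{1-e^{x}}
= \frac{x^2}{e^x + e^{-x} - 2} = 1 - \frac{x^2}{12} + \ldots
$$
Therefore
$$
T(u) = \sum_F \int_F \; \prod_{i=1}^m \big( -x_i^2 + s A(x_i) \big) \;
\prod_{j=1}^c \Big( 1 + \frac{s}{2 - z_j - z_j^{-1}} \Big).
$$

The constant term of the integrand, as a polynomial in $s$, is the Euler
class $e(F) = \prod_i (-x_i^2)$. The coefficient of $s$ is
$$
\sum_{i=1}^m A(x_i) \prod_{l \neq i} (-x_l^2) \; + \;
e(F) \sum_{j=1}^c \frac{1}{2 - z_j - z_j^{-1}}.
$$
The top degree part of the first sum is $\frac{m}{12}\, e(F)$. In the
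second term $e(F)$ already has top degree, so each $z_j$ may be replaced by
$\lambda_j$. Thus the Chern classes of the normal bundle drop out. Since
$2 - \lambda_j - \lambda_j^{-1} = |1-\lambda_j|^2$, we obtain
$$
T(u) = \sum_F \chi(F) + s \sum_F \chi(F)
\Big( \frac{m_F}{12} + \sum_j \frac{1}{|1-\lambda_j|^2} \Big) + O(s^2).
$$
Now set $u = e^v$, so that $s = v^2 + O(v^4)$. The coefficients of $v^0$
and $v^2$ give
\begin{equation} \label{zero}
\sum_{a,b} (-1)^{a+b}\, \theta^{a,b} = \sum_F \chi(F) = \chi(X^g),
\end{equation}
\begin{equation} \label{two}
\sum_{a,b} (-1)^{a+b} (a-n)^2\, \theta^{a,b} = \sum_F \chi(F)
\Big( \frac{m_F}{6} + \sum_j \frac{2}{|1-\lambda_j|^2} \Big).
\end{equation}

\bigskip
\noindent
\textit{Step 2: From Hodge Degrees to Total Degrees.}

\medskip
\noindent
For $k = a+b$ we have
$$
(k-2n)^2 = (a-n)^2 + 2(a-n)(b-n) + (b-n)^2.
$$
Multiply this by $(-1)^{a+b}\theta^{a,b}$ and sum over $a$ and $b$.

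For $a \leq n$, multiplication by $\sigma^{n-a}$ is an isomorphism
$\Omega^a \to \Omega^{2n-a}$, and it commutes with $g$. Hence
$\theta^{a,b} = \theta^{2n-a,b}$, and the middle term sums to zero. By
Hodge symmetry $\theta^{b,a} = \overline{\theta^{a,b}}$, so the last term
gives the complex conjugate of (\ref{two}). But the right hand side of
(\ref{two}) is real. It follows that
$$
3 \sum_k (-1)^k (k-2n)^2\, \tr\big(g^* \mid H^k(X,\C)\big)
= \sum_F \chi(F) \Big( m_F + \sum_j \frac{12}{|1-\lambda_j|^2} \Big).
$$
Subtracting $n$ times (\ref{zero}) and using $m_F - n = -c_F$ we get
(\ref{eqsal}). The case $g=1$ is Salamon's relation
\begin{equation} \label{plain}
\sum_k (-1)^k \big( 3(k-2n)^2 - n \big)\, b_k(X) = 0.
\end{equation}

\bigskip
\noindent
\textit{Step 3: Averaging over the Group.}

\medskip
\noindent
Let $g$ have prime order $p$. Its action on $H^k(X,\C)$ is defined over
$\Q$, so every primitive $p$-th root of unity occurs with the same
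multiplicity $\rho_k$. Consequently
\begin{equation} \label{trace}
\tr\big((g^l)^* \mid H^k(X,\C)\big) = b_k(X) - p\rho_k,
\qquad 1 \leq l \leq p-1.
\end{equation}
By (\ref{plain}), for each of these $g^l$ the left hand side of
(\ref{eqsal}) equals
$$
p \sum_k (-1)^k \big( n - 3(k-2n)^2 \big) \rho_k.
$$
All the $g^l$ have the same fixed locus. The classical identity
$\sum_{l=1}^{p-1} \sin^{-2}(\pi l/p) = (p^2-1)/3$ gives, for any primitive
$p$-th root of unity $\lambda$,
$$
\sum_{l=1}^{p-1} \Big( \frac{12}{|1-\lambda^l|^2} - 1 \Big)
= (p^2-1) - (p-1) = p(p-1).
$$
Adding the equalities (\ref{eqsal}) for $g, \ldots, g^{p-1}$ and dividing
by $p(p-1)$ we obtain (\ref{eqavg}). This proves Proposition
\ref{salamon}. $\square$

\bigskip
\noindent
\textit{Step 4: Specialization in the Representation Ring.}

\medskip
\noindent
We turn to Proposition \ref{smith}. Let $G = \langle g \rangle$ and
consider the finitely generated abelian group
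$$
Q = K^1_G(X)/(1-t)K^1_G(X).
$$
The ideal $\mathfrak{m} = (p, 1-t)$ of $R$ is maximal, and
$K^1_G(X)/\mathfrak{m}K^1_G(X) = Q/pQ$. By Nakayama's lemma the
localization $K^1_G(X)_{\mathfrak{m}}$ is generated by
$\dim Q/pQ = \rk Q + \tau(Q)$ elements.

The kernel of $R \to \C_\zeta$ is generated by $1 + t + \ldots + t^{p-1}$,
which lies in $\mathfrak{m}$. So this homomorphism factors through
$R_{\mathfrak{m}}$, and the same elements span
$K^1_G(X) \otimes_R \C_\zeta$. By Proposition \ref{segal} the dimension of
this space is $b_{odd}(X^g)$, while
$\rk Q = \dim H^{odd}(X,\C)^G \leq b_{odd}(X)$. Therefore
\begin{equation} \label{nakayama}
b_{odd}(X^g) \leq b_{odd}(X) + \tau(Q).
\end{equation}

\bigskip
\noindent
\textit{Step 5: The Mapping Torus.}

\medskip
\noindent
Let $S$ be the unit circle in the representation $t$. The group $G$ acts
freely on $X \times S$, so $K^*_G(X \times S) = K^*(M)$ where
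$M = (X \times S)/G$. The Thom isomorphism, see Section 3 of \cite{Se},
gives the exact Gysin sequence
$$
K^1_G(X) \stackrel{1-t}{\longrightarrow} K^1_G(X) \longrightarrow K^1(M).
$$
Thus $Q$ is a subgroup of $K^1(M)$, and $\tau(Q) \leq \tau(K^1(M))$.

The manifold $M$ fibers over the circle $S/G$ with fiber $X$, and the
monodromy is a generator of $G$. The Wang sequence of this fibration yields
an exact sequence
$$
0 \to K^0(X)_G \to K^1(M) \to K^1(X),
$$
where $A_G = A/(g-1)A$. Hence
\begin{equation} \label{wang}
\tau(Q) \leq \tau\big(K^0(X)_G\big) + \tau\big(K^1(X)\big).
\end{equation}

To estimate the first summand, let $A \subset K^0(X)$ be the torsion
subgroup and $\Lambda = K^0(X)/A$. Taking coinvariants is right exact, so
there is an exact sequence
$$
0 \to A' \to K^0(X)_G \to \Lambda_G \to 0
$$
in which $A'$ is a quotient of the finite group $A$. We have
$\tau(A') = \dim A'/pA' \leq \dim A/pA = \tau(K^0(X))$.

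Let $\Lambda_0 \subset \Lambda$ be the kernel of
$1 + g + \ldots + g^{p-1}$. If a nonzero multiple of $x \in \Lambda$ lies
in $(g-1)\Lambda$, then $x \in \Lambda_0$ because $\Lambda$ is torsion
free. So the torsion subgroup of $\Lambda_G$ is contained in the image of
$\Lambda_0/(g-1)\Lambda_0$. Now $\Lambda_0$ is a finitely generated torsion
free module over the Dedekind domain $\Z[\zeta]$, hence projective. Its
rank is $\rho_{ev}$, since the Chern character identifies
$\Lambda \otimes \C$ with $H^{even}(X,\C)$ as a $G$-module. As
$\Z[\zeta]/(\zeta-1) = \F_p$, the group $\Lambda_0/(g-1)\Lambda_0$ is an
$\F_p$-vector space of dimension $\rho_{ev}$. We conclude that
$$
\tau\big(K^0(X)_G\big) \leq \tau\big(K^0(X)\big) + \rho_{ev}.
$$
Together with (\ref{nakayama}) and (\ref{wang}) this proves Proposition
\ref{smith}. $\square$

\bigskip
\noindent
\textit{Step 6: The Components with Negative Euler Characteristic.}

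\medskip
\noindent
Let $X$ and $g$ be as in Theorem \ref{ineq}. We claim that every component
$F$ of $X^g$ satisfies
$$
(c_F - 1)\, \chi(F) \geq -n'\, b_{odd}(F).
$$
If $\chi(F) \geq 0$, the left hand side is nonnegative by Lemma
\ref{negative}. If $\chi(F) < 0$, the same lemma gives
$0 \leq c_F - 1 \leq n-3$, and $\chi(F) \geq -b_{odd}(F)$. Summing over $F$
and applying Proposition \ref{smith} we get
$$
\chi(X^g) \leq \sum_F c_F\, \chi(F) + n' \big( \kappa_p(X) + \rho_{ev} \big).
$$
By (\ref{zero}) and (\ref{trace}) the left hand side equals
$\chi(X) - p\sum_k (-1)^k \rho_k$. The sum on the right is given by
(\ref{eqavg}). Substituting both expressions finishes the proof of Theorem
\ref{ineq}. $\square$

\section{Automorphism Groups and Cohomology}

In this section $X$ is a hyperk\"ahler manifold of dimension $2n$. We need
two standard facts. The group of automorphisms acting trivially on
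$H^2(X,\Q)$ is finite (\cite{Hu}, Proposition 9.1); its elements are
symplectic, since they fix the class of $\sigma$. Also, by a theorem of
Verbitsky the cup product $Sym^n H^2(X,\Q) \to H^{2n}(X,\Q)$ is injective,
see \cite{Bo}.

\medskip
\noindent
\textit{Proof of Theorem \ref{main}.} Since $K^1(X) = 0$, the odd Betti
numbers vanish and $\chi(X) = \dim H^*(X,\Q)$. By Lemma \ref{kappa},
$\kappa_p(X) = 0$ for all $p$.

We begin with (b). Replacing $g$ by a power does not increase the rank of
$g^*-1$, so we may assume that $g$ has prime order $p$. Then this rank is
$(p-1)\rho_{ev}$. As $\rho_k = 0$ for odd $k$, Theorem \ref{ineq} gives
$\chi(X) \leq (p+n+n')\rho_{ev}$. The fraction $(p-1)/(p+n+n')$ increases
with $p$, and $n' \leq n-1$. Hence
$$
(p-1)\rho_{ev} \; \geq \; \frac{p-1}{p+n+n'}\, \chi(X) \; \geq \;
\frac{\chi(X)}{2+n+n'} \; \geq \; \frac{\chi(X)}{2n+1}.
$$

To prove (a), let $g$ act trivially on $H^{2n}(X,\Q)$. For every
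$\alpha \in H^2(X,\Q)$ we have $(g^*\alpha)^n = \alpha^n$ in
$Sym^n H^2(X,\Q)$, so $g^*\alpha = \pm\alpha$. Thus $g^*$ is $1$ or $-1$ on
$H^2(X,\Q)$, and $-1$ is excluded because $g^*$ preserves the K\"ahler cone.
It follows that $g$ is symplectic, has finite order and fixes a K\"ahler
class. By the hard Lefschetz theorem each $H^k(X,\C)$ with even $k$ embeds
equivariantly into $H^{2n}(X,\C)$. So $g$ is numerically trivial, and
$g = 1$ by (b). $\square$

\medskip
Without the assumption on $K^1$ the argument works one prime at a time.

\begin{corr} \label{primes}
If a prime $p$ divides the order of $\Aut_{\Q}(X)$, then
$$
\chi(X) \; \leq \; n' \Big( b_{odd}(X) + 2\dim_{\F_p} K^1(X)[p] \Big)
\; \leq \; n' \dim H^{odd}(X,\F_p).
$$
In particular $\Aut_{\Q}(X) = 1$ whenever $K^1(X)$ is torsion free and
$\chi(X) > n'\, b_{odd}(X)$.
\end{corr}
\noindent
\textit{Proof.} The group $\Aut_{\Q}(X)$ is finite and consists of
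symplectic automorphisms. Apply Theorem \ref{ineq} to an element of order
$p$ and use Lemma \ref{kappa}. $\square$

\medskip
\noindent
Thus, if $X$ has no odd rational cohomology, a small amount of torsion does
no harm. A numerically trivial automorphism of order $p$ would require
$n \geq 4$ and at least $\dim H^*(X,\Q)/(2n-6)$ independent classes of
order $p$ in $K^1(X)$.

\bigskip
\noindent
\textbf{Examples.} (1) Let $X$ be a K3 surface. All fixed points are
isolated, and (\ref{eqavg}) says that there are $\rho_2$ of them. Their
number is also $24 - p\rho_2$. We recover the well-known value $24/(p+1)$,
cf. \cite{Mu}, and Theorem \ref{ineq} is an equality.

(2) Let $X$ be the Hilbert square of a K3 surface, and let $g$ be induced
by a symplectic involution of the surface. Then $X^g$ consists of a K3
surface and 28 points, while $\rho_2 = \rho_6 = 8$ and
$\rho_4 = 15 \cdot 8$. The two sides of (\ref{eqavg}) are
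$24 + 2 \cdot 28 = 80$ and $2 \cdot 120 - 10 \cdot 16 = 80$.

(3) The Hilbert schemes of points of a K3 surface have no odd integral
cohomology \cite{Ma}. So Theorem \ref{main} applies to every hyperk\"ahler
manifold with the same integral cohomology groups as one of them, whatever
its deformation type.

\bigskip
\noindent
Finally, we relate the general case to another open question. All known
hyperk\"ahler manifolds have positive Euler characteristic, but it is not
known whether this is always so; cf. the questions on Chern numbers at the
end of \cite{OSV}.

\begin{corr} \label{positive}
Suppose that $\Aut_{\Q}(X) \neq 1$. Then either $\chi(X) = 0$, or there is a
hyperk\"ahler manifold $Y$ with $4 \leq \dim Y \leq 2n-2$ and $\chi(Y) < 0$.
In particular, if all hyperk\"ahler manifolds of dimension at most $2n$ have
positive Euler characteristic, then $\Aut_{\Q}$ is trivial for all of them.
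\end{corr}
\noindent
\textit{Proof.} Choose $g \in \Aut_{\Q}(X)$ of prime order. By
(\ref{eqavg}) we have $\sum_F c_F\, \chi(F) = 0$, and all $c_F$ are
positive. If no $\chi(F)$ is negative then all of them vanish, and
$\chi(X) = \chi(X^g) = 0$ by (\ref{zero}).

Otherwise take $F$ with $\chi(F) < 0$. Since $F$ is symplectic, the
decomposition theorem \cite{Be1} provides a finite \'etale cover of $F$ which
is a product of a torus and hyperk\"ahler manifolds. The Euler characteristic
of this cover is negative. So the torus is a point, and one of the other
factors $Y$ has $\chi(Y) < 0$. This factor is not a K3 surface, and
$\dim Y \leq \dim F \leq 2n-2$. $\square$

\section{Concluding Remarks}

Proposition \ref{smith} bounds the odd cohomology of $X^g$, whereas Step 6
only needs a lower bound for the Euler characteristics of its components.
This is where the method loses information. The generalized Kummer manifolds
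of large dimension illustrate the loss. They have far too much odd
cohomology for Corollary \ref{primes} to be of use, although $\Aut_{\Q}$ is
trivial for them by \cite{Og}.

Formula (\ref{eqavg}) remains effective in such cases once the fixed locus is
known. For an odd prime $p$, a translation of order $p$ has exactly $p^3$
fixed points on the Kummer manifold of dimension $2p-2$. The left hand side
of (\ref{eqavg}) is then $(p-1)p^3$, so the translation is not numerically
trivial.

We also do not expect the constant $1/(2n+1)$ in Theorem \ref{main} to be
optimal for $n > 1$, since the proof uses only the trivial lower bound
$c_F \geq 1$. We propose the following statement, for which we have no proof.

\begin{conj}
There is a constant $\delta > 0$, independent of the dimension, such that
$$
\rk \big( g^* - 1 \mid H^*(X,\Q) \big) \geq \delta\, \chi(X)
$$
for every hyperk\"ahler manifold $X$ and every symplectic automorphism
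$g \neq 1$ of finite order.
\end{conj}

\end{document}
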